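\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\n}{\nabla}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{The diffusive Lotka--Volterra predator--prey system\\ with constant coefficients:\\ Unstable coexistence and stable oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether the positive steady state of the classical diffusive Lotka--Volterra predator--prey system, with constant coefficients and Dirichlet conditions, is always stable has remained open, even on an interval. We show that it is not. On every smooth bounded domain, in every dimension, there is an open set of coefficients for which this state is unique and unstable, and an open set for which the system has an orbitally stable positive periodic solution. In dimension at least two, suitable domains give instability for any prescribed diffusivities, equal ones included. The instability is detected by an eigenvalue expansion at small predation pressure.
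\end{abstract}

\section{Introduction}

\subsection{Scope of the paper}
In the Lotka--Volterra predator--prey equations with logistic self-limitation, a positive equilibrium attracts all positive solutions. This remains true if both species diffuse, at arbitrary rates, in a habitat with a reflecting boundary \cite{Hastings}. When the boundary is lethal, equilibria are no longer constant and Volterra's Lyapunov function is lost. Their existence was characterised in the 1980s \cite{BlatBrown,Dancer}, and their uniqueness on an interval was proved in 1993 \cite{LGP93}. Their stability has been established only in special ranges of parameters, which we recall in Section \ref{Se:Biblio}.

This paper answers the stability question in the negative, on every domain. The predators may be regarded as harvesters. For a mean field game of fishing, Kobeissi, Mazari-Fouquer \& Ruiz-Balet \cite{KMR} determine the sign of the Lasry--Lions pairing between a change in the harvest and the resulting change in the stock. They express the former through the latter by means of the linearised logistic equation, integrate by parts, and let the fishing pressure tend to zero, so that the sign is decided by a fixed elliptic problem. In a predator--prey system each species acts as a control on the other, and a similar pairing can be evaluated from either equation. Comparing the two values at small predation pressure gives the growth rate of perturbations, which turns out to take both signs.

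\subsection{The predator--prey model}
Let $\Omega\subset\R^N$, $N\geq1$, be a bounded connected open set with smooth boundary. The densities $u$ of the prey and $v$ of the predators solve
\begin{equation}\tag{$\mathbf{LV}$}\label{Eq:LV}
\begin{cases}
\partial_tu-d_1\Delta u=u(a-\alpha u-bv)&\text{ in }(0,\infty)\times\Omega,\\
\partial_tv-d_2\Delta v=v(-m+cu-\beta v)&\text{ in }(0,\infty)\times\Omega,\\
u=v=0&\text{ on }(0,\infty)\times\partial\Omega.
\end{cases}
\end{equation}
All coefficients are constants, with $d_1,d_2,\alpha,\beta,b,c>0$ and $a,m\in\R$. By rescaling $t$, $u$ and $v$ one may assume that $d_2=b=c=1$. The diffusivity of the prey is then $\mu:=d_1/d_2$.

\subsection{Principal eigenfunctions}
Integrals with no indicated domain are over $\Omega$. Let $(\lambda_1,\vp)$ be the first Dirichlet eigenpair of $-\Delta$, with $\vp>0$ and $\int\vp^2=1$. For $s\geq0$ set
\begin{equation}\label{Eq:Rayleigh}
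E(s):=\max\left\{s\int\vp\chi^2-\int|\n\chi|^2\ :\ \chi\in H^1_0(\Omega),\ \int\chi^2=1\right\},
\end{equation}
and let $\chi_s$ be the positive maximiser. It is the profile adopted by a small population of predators feeding on the prey density $s\vp$. Let $R_s$ be the inverse of $-\Delta-s\vp+E(s)$ on $\chi_s^\perp$, extended by $R_s\chi_s=0$. Both $E$ and $\chi_s$ are analytic in $s$, with
\[
E'(s)=\int\vp\chi_s^2>0,\qquad \partial_s\chi_s=R_s(\vp\chi_s).
\]
The function $E$ is convex and increases from $-\lambda_1$ to $+\infty$. The effect of the profile $\chi_s$ on the prey is measured by
\begin{equation}\label{Eq:g}
g(s):=\int\vp^2\chi_s>0,\qquad g'(s)=\int\vp^2R_s(\vp\chi_s).
\end{equation}
We shall also use the bounds on the Dirichlet heat kernel from \cite{DaviesSimon}: there is $C_0=C_0(\Omega)$ such that
\begin{equation}\label{Eq:Heat}
C_0^{-1}\vp\int\vp w\leq e^{\Delta}w\leq C_0\,\vp\int\vp w\qquad\text{for all }w\geq0.
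\end{equation}

\subsection{The regime of small predation pressure}
When $a>\mu\lambda_1$ and $m>-\lambda_1$, the rescaled system can be written in exactly one way as
\begin{equation}\tag{$\mathbf{LV}_\e$}\label{Eq:LVe}
\begin{cases}
\partial_tu-\mu(\Delta+\lambda_1)u=u(\e-\e\kappa u-v),\\
\partial_tv-\Delta v=v(u-m-\beta v),
\end{cases}
\qquad m=E(s),\quad\kappa=\frac1{K\int\vp^3},
\end{equation}
with Dirichlet conditions and with $\mu,\beta,s,K,\e>0$ depending continuously on the coefficients. For small $\e$, the prey alone would settle near $K\vp$, while the predators need the density $s\vp$ to persist. At equilibrium, the predation rate $v$ will be of order $\e$.

\section{Main results}
We first study the spectrum of \eqref{Eq:LV} at its positive steady states (Section \ref{Se:Instability}), and then its dynamics far from them (Section \ref{Se:Cycles}).

\subsection{Definitions}
The phase space is $X^2$, where $X$ is the space of continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$, with the supremum norm $\Vert\cdot\Vert$.

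\begin{definition}
A coexistence state is a stationary solution $(u,v)$ of \eqref{Eq:LV} with $u,v>0$ in $\Omega$. Its eigenvalues are those of the Dirichlet problem
\begin{equation}\label{Eq:Lin}
\begin{cases}
\sigma\dot u-d_1\Delta\dot u-(a-2\alpha u-bv)\dot u=-bu\dot v,\\
\sigma\dot v-d_2\Delta\dot v-(-m+cu-2\beta v)\dot v=cv\dot u.
\end{cases}
\end{equation}
It is linearly stable if they all satisfy $\Re\sigma<0$, and linearly unstable if one of them satisfies $\Re\sigma>0$. A stable cycle is a positive, non-stationary, time-periodic solution whose Poincar\'e map has a derivative of spectral radius less than one.
\end{definition}

Dots always denote variations, never time derivatives. Linear instability implies instability in the sense of Lyapunov, and a stable cycle attracts a neighbourhood of its orbit exponentially fast \cite[Chapters 5 and 8]{Henry}.

\subsection{Instability and stability results}\label{Se:Instability}
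Our first theorem settles the stability problem.

\begin{theorem}\label{Th:Unstable}
For every $N\geq1$ and every $\Omega$, there is a non-empty open set of coefficients for which \eqref{Eq:LV} has exactly one coexistence state, and this state is linearly unstable.
\end{theorem}

In these examples the prey diffuses much faster than the predators. If $N\geq2$ and the domain may be chosen, this restriction disappears.

\begin{theorem}\label{Th:AnyRatio}
Let $N\geq2$ and $d_1,d_2>0$. There are a smooth bounded domain $\Omega\subset\R^N$ and a non-empty open set of reaction coefficients for which \eqref{Eq:LV} has exactly one coexistence state, and this state is linearly unstable.
\end{theorem}

Both theorems follow from a criterion at small predation pressure. Define
\begin{equation}\label{Eq:Lambda}
V:=\frac{1-s/K}{g(s)},\qquad
\Lambda:=-\frac sK-V\left(sg'(s)+\beta\int\chi_s^3+\frac s\mu\int\chi_s^2R_0(\vp\chi_s)\right).
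\end{equation}

\begin{proposition}\label{Pr:Threshold}
Let $\mu,\beta>0$ and $0<s<K$. For all small $\e>0$, \eqref{Eq:LVe} has exactly one coexistence state. This state has two simple conjugate eigenvalues $\sigma_\e,\overline\sigma_\e$ with
\[
\Im\sigma_\e\sim\sqrt{\e s(1-s/K)E'(s)},\qquad \Re\sigma_\e=\frac\e2\Lambda+o(\e),
\]
and its other eigenvalues have real part at most $-\gamma$, where $\gamma>0$ does not depend on $\e$. These statements are locally uniform in $(\mu,\beta,s,K)$.
\end{proposition}

The proof of this expansion uses the unweighted case of the next identity. This identity is the monotonicity computation of \cite[Section 4.1]{KMR}, written here for a Dirichlet problem and with a free weight.

\begin{proposition}\label{Pr:Pairing}
Let $d,\alpha>0$ and $k,h\in\mathscr C^\infty(\overline\Omega)$, with $k$ real. Suppose that $\theta>0$ and $\dot\theta$ vanish on $\partial\Omega$ and solve
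\[
-d\Delta\theta=\theta(k-\alpha\theta),\qquad \sigma\dot\theta-d\Delta\dot\theta-(k-2\alpha\theta)\dot\theta=h\theta
\]
for some $\sigma\in\mathbb C$. Set $p:=\dot\theta/\theta$. For every real Lipschitz function $\psi$,
\begin{equation}\label{Eq:Pairing}
\Re\int\psi\,\theta\, h\,\overline{\dot\theta}=\int\psi(\Re\sigma+\alpha\theta)|\dot\theta|^2+d\int\theta^2\Big(\psi|\n p|^2+\frac12\n\psi\cdot\n|p|^2\Big).
\end{equation}
\end{proposition}

A different weight in \eqref{Eq:Pairing} shows that instability requires the interaction coefficients to be large compared with the crowding coefficients.

\begin{theorem}\label{Th:Stable}
If $bc<(9+6\sqrt3)\,\alpha\beta$, then every coexistence state of \eqref{Eq:LV} is linearly stable, whatever $\Omega$, $d_1$, $d_2$, $a$ and $m$.
\end{theorem}

\begin{remark}[The mechanism]
The destabilising term in \eqref{Eq:Lambda} is $g'(s)$. As the prey becomes abundant, the predators gather near the maximum of $\vp$ and leave the rest of the habitat almost unexploited. The lethal boundary thus acts like a saturating functional response, although the interaction is bilinear at each point.
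\end{remark}

\subsection{Long-time behaviour of \eqref{Eq:LV}}\label{Se:Cycles}
The sign condition found in Proposition \ref{Pr:Threshold} also produces attracting oscillations.

\begin{theorem}\label{Th:Cycle}
Let $s>0$ satisfy $g'(s)<0$; such values exist for every $\Omega$. There are $K>s$ and $\e_0>0$ with the following property: for each $\e\in(0,\e_0)$, if $\mu$ is large enough and $\beta$ is small enough, then \eqref{Eq:LVe} has a stable cycle. Consequently, for every $N\geq1$ and every $\Omega$, \eqref{Eq:LV} has a stable cycle for a non-empty open set of coefficients.
\end{theorem}

These cycles have large amplitude. The proof shows that their period is of order $1/\e$, and that $\int\vp v$ alternates between values of order one and values exponentially small in $1/\e$.

\begin{remark}[What is not claimed]
We do not decide stability on an interval under the additional constraint $d_1=d_2$. Nor do we claim that the open sets in Theorems \ref{Th:Unstable} and \ref{Th:Cycle} intersect. Each of the two theorems disproves global stability on its own.
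\end{remark}

\subsection{Bibliography and related works}\label{Se:Biblio}
\paragraph{Coexistence states and their stability}
The existence theory for \eqref{Eq:LV} goes back to Blat \& Brown \cite{BlatBrown} and Dancer \cite{Dancer}. For $N=1$, L\'opez-G\'omez \& Pardo \cite{LGP93,LGP98} proved that the coexistence state is unique and that zero is never an eigenvalue. This left a crossing of non-real eigenvalues as the only possible way to lose stability. The uniqueness problem is surveyed in \cite{LGMH}. Stability is known in particular regimes, for instance close to the bifurcation from semi-trivial states; see Yamada \cite{Yamada}. Huang, Li \& Shi \cite{HLS} proved the local stability of the synchronised state that arises for equal growth rates, and list global stability for different growth rates as open. Hopf bifurcations are known when cross-diffusion is added to the model \cite{Kuto}.

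\paragraph{Comparison with \cite{LouXin}}
The closest result is the recent work of Lou \& Xin \cite{LouXin}. On an interval with Neumann conditions, they construct space-dependent reaction coefficients for which the unique positive equilibrium undergoes a Hopf bifurcation. They obtain a local branch of periodic solutions, and observe a stable one numerically. Their coefficients are reconstructed from a prescribed linearisation, built on a double-well potential. In \eqref{Eq:LV} there is no function to design, and in Theorems \ref{Th:Unstable} and \ref{Th:Cycle} the domain is imposed as well. To our knowledge, no unstable coexistence state and no positive periodic orbit of \eqref{Eq:LV} appears in the literature. A double well also occurs in our proof of Theorem \ref{Th:AnyRatio}, where it is created by the prey.

\paragraph{Monotonicity in harvesting problems}
The method of \cite{KMR} builds on Mazari \& Ruiz-Balet \cite{MR}; see \cite{LMN} for later work on the harvesting game. In \cite{KMR} the domain is a torus, the weight $\psi$ is close to $1/\theta$, and the quadratic form is shown to be coercive through a bound on $|\n\theta|^2/\theta^3$. No such bound holds near a lethal boundary. Our weights are different, and we evaluate the pairing rather than bound it. The weight used for Theorem \ref{Th:Stable} corresponds to the cubic test function introduced by He \& Ni \cite{HeNi} for competition systems.

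\paragraph{Relaxation oscillations}
For ordinary differential equations, cycles made of a fast outbreak and a slow recovery are constructed by means of the entry--exit function; see De Maesschalck \& Schecter \cite{DMS}, Hsu \& Wolkowicz \cite{HW} and Hsu \& Ruan \cite{HR}. We follow this scheme, but our phase space is infinite-dimensional and we prove the required estimates directly. We also use two classical ideas: the exponential separation of positive solutions of parabolic equations \cite{HPS}, and the passage to a shadow system \cite{HaleSakamoto}.

\section{Proof of Theorem \ref{Th:Unstable}: instability on every domain}
\subsection{Reduction to Proposition \ref{Pr:Threshold}}
\begin{lemma}\label{Le:g}
We have $g(s)\to0$ as $s\to\infty$. In particular, $g'(s)<0$ for some arbitrarily large values of $s$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:g}]
Let $M:=\max\vp$. Test functions supported near a maximum point show that $E(s)/s\to M$. Hence $\int(M-\vp)\chi_s^2\leq M-E(s)/s\to0$. For $\eta>0$, the Cauchy--Schwarz inequality gives
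\[
\int\chi_s\leq|\{\vp>M-\eta\}|^{1/2}+\Big(\frac{|\Omega|}\eta\int(M-\vp)\chi_s^2\Big)^{1/2}.
\]
The set $\{\vp=M\}$ is negligible, since $\Delta\vp$ vanishes almost everywhere on it while $-\Delta\vp=\lambda_1\vp>0$. Letting $s\to\infty$ and then $\eta\to0$, we get $\int\chi_s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Unstable}]
Take $s>0$ with $g'(s)<0$, and $K>s+g(s)/|g'(s)|$. As $\mu\to\infty$ and $\beta\to0$,
\[
\Lambda\to\frac sK\left((K-s)\frac{|g'(s)|}{g(s)}-1\right)>0.
\]
Fix $\mu$ and $\beta$ with $\Lambda>0$. Proposition \ref{Pr:Threshold} gives uniqueness and instability for all nearby $(\mu,\beta,s,K)$ and all $\e$ in some interval $(0,\e_0)$. This is an open set of coefficients.
\end{proof}

\subsection{Proof of Proposition \ref{Pr:Pairing}}
\begin{proof}[Proof of Proposition \ref{Pr:Pairing}]
By elliptic regularity and the Hopf lemma, $p\in\mathscr C^\infty(\overline\Omega)$. Substituting $\dot\theta=\theta p$ expresses the control through the state:
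\[
h\theta=(\sigma+\alpha\theta)\dot\theta-\frac d\theta\,\n\cdot(\theta^2\n p).
\]
Multiply by $\psi\overline{\dot\theta}=\psi\theta\overline p$, integrate by parts and take real parts. There is no boundary term, because $\theta=0$ on $\partial\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{Pr:Threshold}}
We write $\chi,g,E'$ for $\chi_s,g(s),E'(s)$, and $Q$ for the orthogonal projection onto $\vp^\perp$. The arguments are unchanged if $(\mu,\beta,s,K)$ converges to an admissible value as $\e\to0$, which gives the local uniformity.

\paragraph{Existence and uniqueness}
Let $(u,v)$ be a coexistence state of \eqref{Eq:LVe}. Testing both equations against $\vp$, we find
\begin{equation}\label{Eq:Test}
\int\vp u(\e-\e\kappa u-v)=0,\qquad(\lambda_1+m)\int\vp v\leq\int\vp uv.
\end{equation}
The first relation gives $\kappa\int\vp u^2\leq\int\vp u$, whence $\int\vp u\leq C$ and $\int\vp uv\leq C\e$. As $\lambda_1+m>0$, the second gives $\int\vp v\leq C\e$. Now $-\Delta u\leq Cu$ implies $u\leq e^Ce^\Delta u$, so $u\leq C$ by \eqref{Eq:Heat}. The same argument then yields $v\leq C\int\vp v\leq C\e$.

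Set $w:=v/\e$ and fix $r>\max(N,2)$. By elliptic estimates, along a subsequence $\e\to0$ we have $u\to U\vp$ in $W^{2,r}$ for some $U\geq0$. Likewise, $v/\Vert v\Vert_{L^2}$ converges to a non-negative normalised element of the kernel of $\Delta+U\vp-m$. Thus $E(U)=m$, that is, $U=s$, and this element is $\chi$. The first relation in \eqref{Eq:Test} then forces $w\to V\chi$. So all coexistence states satisfy $(u,w)\to(s\vp,V\chi)$ in $W^{2,r}$.

For $\e>0$ the stationary problem is equivalent to
\begin{gather*}
\mu(\Delta+\lambda_1)u+\e Q[u(1-\kappa u-w)]=0,\qquad\int\vp u(1-\kappa u-w)=0,\\
\Delta w+w(u-m-\e\beta w)=0.
\end{gather*}
The left-hand sides define a smooth map of $(\e,u,w)\in\R\times(W^{2,r}\cap H^1_0)^2$ with values in $QL^r\times\R\times L^r$. It vanishes at $(0,s\vp,V\chi)$, where its derivative in $(u,w)$ is Fredholm of index zero. Let $(\dot u,\dot w)$ be in the kernel. The first equation gives $\dot u\in\R\vp$. The third, tested against $\chi$, gives $\dot u=0$, and then $\dot w\in\R\chi$. The second gives $\dot w=0$. The implicit function theorem therefore provides a locally unique solution, with
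\begin{equation}\label{Eq:Branch}
u=s\vp+O(\e),\qquad v=\e V\chi+O(\e^2)\qquad\text{in }\mathscr C^1(\overline\Omega).
\end{equation}
It is positive by the Hopf lemma. By the previous paragraph, it is the only coexistence state.

\paragraph{The two critical eigenvalues}
Problem \eqref{Eq:Lin} reads
\[
(\sigma+L_1)\dot u=-u\dot v,\qquad(\sigma+L_2)\dot v=v\dot u,
\]
where $L_1:=-\mu(\Delta+\lambda_1)-\e(1-2\kappa u-w)$ and $L_2:=-\Delta+m-u+2\beta v$. By \eqref{Eq:Branch}, it is a perturbation of norm $O(\e)$ in $L^2\times L^2$ of a triangular problem. The diagonal entries of that problem are self-adjoint, non-negative, and have one-dimensional kernels. Hence, for some $\gamma>0$, exactly two eigenvalues, counted with algebraic multiplicity, lie in $\{\Re\sigma>-\gamma\}$, and they tend to $0$.

Let $\sigma$ be one of them, with eigenfunction $(\dot u,\dot v)$. Note that $\dot u\neq0$. Let $(\tau,\widehat\chi)$ be the normalised principal eigenpair of $L_2$. Then $\widehat\chi=\chi+O(\e)$, and testing $L_2v=\beta v^2$ against $\widehat\chi$ gives
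\begin{equation}\label{Eq:tau}
\tau=\e\beta V\int\chi^3+O(\e^2).
\end{equation}
Write $\dot v=q\widehat\chi+\dot v^\perp$, where $\perp$ denotes the component orthogonal to $\widehat\chi$. The second equation becomes
\begin{equation}\label{Eq:q}
(\sigma+\tau)q=\int v\dot u\widehat\chi,\qquad\dot v^\perp=(\sigma+L_2)^{-1}(v\dot u)^\perp=O(\e\Vert\dot u\Vert_{L^2}),
\end{equation}
and the first one becomes
\begin{equation}\label{Eq:dotu}
(\sigma-\mu(\Delta+\lambda_1))\dot u=-sq\vp\chi+O\big(\e\Vert\dot u\Vert_{L^2}+\e|q|\big)\quad\text{in }L^2.
\end{equation}
Projecting \eqref{Eq:dotu} on $\vp$ and on $\vp^\perp$ shows that $|q|+\Vert Q\dot u\Vert_{H^2}\leq C(|\sigma|+\e)\Vert\dot u\Vert_{L^2}$. We may thus normalise $\int\vp\dot u=1$, and then $q=-\sigma/(sg)+O(\e)$. Inserting this in \eqref{Eq:q}, we obtain
\begin{equation}\label{Eq:sigma}
\sigma^2=-\e sVgE'\,(1+o(1)).
\end{equation}
The two eigenvalues are therefore non-real, hence conjugate and simple, and their imaginary parts are as stated. Going back to \eqref{Eq:dotu},
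\begin{equation}\label{Eq:Expansion}
\dot u=\vp+\frac\sigma{\mu g}\,z+O(\e)\quad\text{in }H^2,\qquad z:=R_0(\vp\chi).
\end{equation}

\paragraph{Evaluation of the pairing}
The real part of $\sigma$ is of order $\e$, so \eqref{Eq:sigma} does not determine it. We recover it by computing
\[
\mathscr I:=\Re\int u\,\overline{\dot u}\,\dot v
\]
in two ways. Set $D:=\dfrac{sVE'}{\mu g}\displaystyle\int\vp\chi z$.

First view $\dot v$ as a change in the harvest of the prey. This is Proposition \ref{Pr:Pairing} with $\theta=u$, $h=-\dot v$ and $\psi=1$, and for this weight the right-hand side of \eqref{Eq:Pairing} equals $\Re\sigma\int|\dot u|^2+\int\overline{\dot u}L_1\dot u$. By \eqref{Eq:Branch}, \eqref{Eq:sigma} and \eqref{Eq:Expansion},
\begin{align*}
\int\overline{\dot u}L_1\dot u&=\frac{|\sigma|^2}{\mu g^2}\int\vp\chi z-\e\int(1-2\kappa s\vp-V\chi)\vp^2+o(\e)\\
&=\e D+\e\frac sK+o(\e).
\end{align*}
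Consequently,
\begin{equation}\label{Eq:First}
-\mathscr I=(1+o(1))\Re\sigma+\e D+\e\frac sK+o(\e).
\end{equation}

Next view $\dot u$ as the control of the predators, and eliminate $\dot v$ through \eqref{Eq:q}. We have $\dot v^\perp=\e VR_s(\vp\chi)+o(\e)$, so by \eqref{Eq:g} this component contributes $\e sVg'(s)+o(\e)$ to $\mathscr I$. The other component contributes the real part of
\[
\frac1{\sigma+\tau}\int v\dot u\widehat\chi\int u\overline{\dot u}\widehat\chi
=\frac{\e sV}{\sigma+\tau}\left(gE'+\frac\sigma\mu\int\chi^2z+\frac{\overline\sigma E'}{\mu g}\int\vp\chi z+O(\e)\right).
\]
From \eqref{Eq:tau} and \eqref{Eq:sigma} we get
\[
\frac{\e sVgE'}{|\sigma+\tau|^2}\to1,\qquad\frac\sigma{\sigma+\tau}\to1,\qquad\frac{\overline\sigma}{\sigma+\tau}\to-1.
\]
It follows that
\begin{equation}\label{Eq:Second}
\mathscr I=(1+o(1))(\Re\sigma+\tau)+\frac{\e sV}\mu\int\chi^2z-\e D+\e sVg'(s)+o(\e).
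\end{equation}
When \eqref{Eq:First} and \eqref{Eq:Second} are added, $D$ cancels. With \eqref{Eq:tau}, what remains is $(2+o(1))\Re\sigma=\e\Lambda+o(\e)$. This proves Proposition \ref{Pr:Threshold}.\qed

\section{Proof of Theorem \ref{Th:AnyRatio}: arbitrary diffusivities}
Fix $\mu=d_1/d_2$. It suffices to find $\Omega$ and $s$ such that
\begin{equation}\label{Eq:Goal}
\mu g'(s)+\int\chi_s^2R_0(\vp\chi_s)<0.
\end{equation}
Indeed, $\Lambda$ is then positive for $\beta$ small and $K$ large, and Proposition \ref{Pr:Threshold} applies. We shall make $\chi_s$ jump from a broad peak of $\vp$ to a narrow one within a very short range of $s$.

\paragraph{Construction of the domains}
Let $D_2$ be a smooth domain whose first eigenfunction has a single maximum point, where its Hessian is negative definite and not a multiple of the identity. A close inner approximation of a box with unequal sides has this property. Let $D_1(r)$, $r\in[r_-,r_+]$, be balls of radius $r$, at positive distance from $D_2$ and internally tangent to each other at a common point. Choose $r_\pm$ so that $\lambda_1(D_1(r_+))<\lambda_1(D_2)<\lambda_1(D_1(r_-))$. Joining the common point to $D_2$ by a channel of width $\delta$, we obtain smooth domains $\Omega_{r,\delta}$ that depend smoothly on $r$.

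As $\delta\to0$ and $r$ converges, a subsequence of the first eigenfunctions converges in $L^2(\R^N)$ to a non-negative normalised first eigenfunction of $D_1\cup D_2$; see \cite{Daners}. The convergence is smooth on compact subsets of $D_1\cup D_2$. It is also uniform on $\R^N$, because the extension of $\vp$ by zero satisfies $0\leq\vp\leq e^{\lambda_1t}e^{t\Delta_{\R^N}}\vp$ for every $t>0$.

Fix $\delta$ small, and let $M_i(r)$ be the maximum of $\vp$ over $\overline D_i$. The continuous function $M_1-M_2$ is negative at $r_-$ and positive at $r_+$. Let $r_*$ be its largest zero. For $r=r_*$, the above convergence shows that $\vp$ has exactly two global maximum points $x_i\in D_i$, and that the matrices $A_i:=-\frac12\n^2\vp(x_i)$ are positive definite. They have the same trace $\lambda_1M/2$, where $M:=\max\vp$. As $\delta\to0$, $A_1$ approaches a multiple of the identity and $A_2$ does not. By strict concavity of the square root and of the logarithm, for $\delta$ small enough,
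\begin{equation}\label{Eq:Hessians}
h_1:=\operatorname{tr}A_1^{1/2}>h_2:=\operatorname{tr}A_2^{1/2},\qquad\det A_1>\det A_2.
\end{equation}
We now let $r\downarrow r_*$, so that $\eta:=M_1(r)-M_2(r)\to0^+$. The domains converge smoothly, and all constants below are independent of $r$.

\paragraph{The two wells}
Let $B_i$ be a small ball centred at $x_i$ on which $\vp$ is uniformly concave, and define $E_i(s)$ and $\chi_s^i$ by \eqref{Eq:Rayleigh} with $H^1_0(B_i)$ in place of $H^1_0(\Omega)$. We use the harmonic approximation and the Agmon estimates for non-degenerate wells \cite{Simon,Helffer}, in the following form. As $s\to\infty$ and $r\to r_*$,
\begin{equation}\label{Eq:Harmonic}
E_i(s)=sM_i-(h_i+o(1))\sqrt s,\qquad\int\vp^2\chi_s^i=\frac{C_NM^2+o(1)}{s^{N/8}(\det A_i)^{1/8}},
\end{equation}
where $C_N>0$ depends only on $N$, and the spectral gap in $B_i$ is of order $\sqrt s$. Moreover, $\chi_s$ is exponentially small in $\sqrt s$, in the $H^1$ norm, outside any fixed neighbourhood of $\{x_1,x_2\}$. These estimates come from the dilation by $s^{1/4}$ around each maximum point, under which $\chi_s^i$ converges, with uniform exponential decay, to the normalised Gaussian proportional to $\exp(-\frac12\langle A_i^{1/2}x,x\rangle)$. They are uniform in $r$ because $\vp$ converges smoothly.

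Let $\xi_i\in\mathscr C^\infty_c(B_i)$ equal $1$ near $x_i$. Then $(\Delta+s\vp-E(s))(\xi_i\chi_s)$ is exponentially small in $L^2$, and $E\geq\max(E_1,E_2)$. Suppose that $E_1(s)-E_2(s)\geq s^{-N-1}$. By the spectral theorem in $B_2$ and in $B_1$, both $\xi_2\chi_s$ and the component of $\xi_1\chi_s$ orthogonal to $\chi_s^1$ are exponentially small. Hence so is $\Vert\chi_s-\chi_s^1\Vert_{L^2}$. The same holds with the indices exchanged.

\paragraph{The crossing}
The convex functions $\tau\mapsto\eta\,(E_i(\tau\eta^{-2})-\tau\eta^{-2}M_i)$ converge to $-h_i\sqrt\tau$ on $(0,\infty)$, so their derivatives converge locally uniformly too. Thus
\[
\eta\,(E_1-E_2)(\tau\eta^{-2})\to\tau-(h_1-h_2)\sqrt\tau\qquad\text{in }\mathscr C^1_{\rm loc}(0,\infty).
\]
It follows that $E_1-E_2$ vanishes at some $s_0\sim(h_1-h_2)^2\eta^{-2}$, and that its slope is at least $\eta/4$ on $[s_0-1,s_0+1]$. At $s_\pm:=s_0\pm s_0^{-N}$ we then have $\pm(E_1-E_2)\geq s_\pm^{-N-1}$. So $\chi_{s_+}$ is exponentially close to $\chi^1_{s_+}$, and $\chi_{s_-}$ to $\chi^2_{s_-}$. By \eqref{Eq:Hessians} and \eqref{Eq:Harmonic},
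\[
g(s_+)-g(s_-)\leq-C^{-1}s_0^{-N/8},
\]
and there is $s\in(s_-,s_+)$ with $g'(s)\leq-C^{-1}s_0^{7N/8}$.

On the other hand, $-\Delta\chi_s\leq Cs\chi_s$ gives $\chi_s\leq e^Ce^{\Delta/s}\chi_s\leq Cs^{N/4}$. Since $R_0$ is bounded on $L^2$ uniformly in $r$, the integral in \eqref{Eq:Goal} is $O(s_0^{N/4})$. Hence \eqref{Eq:Goal} holds for $r$ close to $r_*$.\qed

\section{Proof of Theorem \ref{Th:Stable}: stability for moderate interaction}
Suppose that \eqref{Eq:Lin} has a non-zero solution with $\Re\sigma\geq0$. For the weight $\psi=|p|$, the last integral in \eqref{Eq:Pairing} is non-negative. Applying this with $(\theta,h)=(u,-b\dot v)$ and with $(\theta,h)=(v,c\dot u)$, we get
\[
\int\Big(\alpha|\dot u|^3+b|\dot u|\Re(\overline{\dot u}\dot v)\Big)\leq0,\qquad\int\Big(\beta|\dot v|^3-c|\dot v|\Re(\overline{\dot u}\dot v)\Big)\leq0.
\]
Set $k:=\sqrt{bc/(\alpha\beta)}$ and $w:=\sqrt{b\beta/(c\alpha)}\,\dot v$. After normalisation, the two inequalities add up to
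\begin{equation}\label{Eq:Cubic}
\int\Big(|\dot u|^3+|w|^3+k(|\dot u|-|w|)\Re(\overline{\dot u}w)\Big)\leq0.
\end{equation}
For distinct $A,B>0$ and $y:=A/B+B/A>2$,
\[
\left(\frac{A^3+B^3}{AB(A-B)}\right)^2=\frac{(y-1)^2(y+2)}{y-2}\geq9+6\sqrt3,
\]
the minimum being attained at $y=1+\sqrt3$. Since $k^2<9+6\sqrt3$, the integrand in \eqref{Eq:Cubic} is positive wherever $(\dot u,w)\neq(0,0)$. This is a contradiction.\qed

\section{Proof of Theorem \ref{Th:Cycle}: stable oscillations}
In this section $s$ and $m=E(s)$ are fixed, with $g'(s)<0$; this is possible by Lemma \ref{Le:g}. The letters $c,C,\gamma$ denote positive constants. We first work with the shadow system, which corresponds to $\mu=\infty$, $\beta=0$ and $u=U(t)\vp$:
\begin{equation}\label{Eq:Shadow}
U'=\e f(U)-U\int\vp^2v,\qquad\partial_tv-\Delta v=(U\vp-m)v,
\end{equation}
where $f(U):=U(1-U/K)$. We separate the size of $v$ from its profile by setting
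\[
\rho:=\int\vp v,\qquad\om:=\frac v\rho,\qquad j(\om):=\int\vp^2\om,\qquad J:=Uj(\om),\qquad\nu:=\lambda_1+m>0.
\]
Then \eqref{Eq:Shadow} becomes
\begin{gather}
U'=\e f(U)-J\rho,\qquad\rho'=(J-\nu)\rho,\label{Eq:Urho}\\
\partial_t\om=(\Delta+\lambda_1)\om+U(\vp-j(\om))\om.\label{Eq:Profile}
\end{gather}
We have $0\leq j(\om)\leq\Vert\vp\Vert$ and $(U+\rho)'=\e f(U)-\nu\rho$. Hence, for $\e\leq1$, the quantities $U$, $\rho$ and $|U'|$ are bounded in forward time in terms of the initial values of $U$ and $\rho$ only. For constant $U$, \eqref{Eq:Profile} has the stationary solution $\om_U:=\chi_U/\int\vp\chi_U$, and
\begin{equation}\label{Eq:Frozen}
Uj(\om_U)-\nu=E(U)-m.
\end{equation}

\subsection{The profile of the predators}
Fix $L>0$. For a continuous function $U$ with values in $[0,L]$, let $G(t,\tau)$ be the propagator of $\partial_t-\Delta-U(t)\vp$. By \eqref{Eq:Heat} and comparison, there are $0<c_1<c_2$, depending only on $\Omega$ and $L$, such that
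\begin{equation}\label{Eq:Kernel}
c_1\vp\int\vp w\leq G(\tau+1,\tau)w\leq c_2\vp\int\vp w\qquad\text{for all }w\geq0.
\end{equation}
Define
\begin{align*}
\mathcal S&:=\Big\{\om\in X:\ \om\geq0,\ \int\vp\om=1,\ \Vert\om\Vert\leq\frac{c_2}{c_1}\Vert\vp\Vert\Big\},\\
X_0&:=\Big\{\xi\in X:\ \int\vp\xi=0\Big\}.
\end{align*}
Normalised solutions of \eqref{Eq:Profile} are given by
\begin{equation}\label{Eq:Projective}
\om(t)=\frac{G(t,\tau)\om(\tau)}{\int\vp\,G(t,\tau)\om(\tau)}.
\end{equation}
So, after one unit of time, any non-negative normalised solution satisfies
\begin{equation}\label{Eq:Harnack}
\frac{c_1}{c_2}\vp\leq\om(t)\leq\frac{c_2}{c_1}\vp,\qquad\text{and in particular }\om(t)\in\mathcal S.
\end{equation}

\begin{lemma}\label{Le:Memory}
There are $C,\gamma$, depending only on $\Omega$ and $L$, such that solutions of \eqref{Eq:Profile} with $\om(t_0)\in\mathcal S$ have the following properties.
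\begin{enumerate}
\item The variation of $\om$ caused by variations $\dot U$ and $\dot\om(t_0)\in X_0$ is
\begin{equation}\label{Eq:Duhamel}
\dot\om(t)=\mathcal T(t,t_0)\dot\om(t_0)+\int_{t_0}^t\mathcal T(t,\tau)\big[(\vp-j(\om))\om\big](\tau)\,\dot U(\tau)\,d\tau,
\end{equation}
where the linearised propagator satisfies $\Vert\mathcal T(t,\tau)\Vert_{X_0\to X_0}\leq Ce^{-\gamma(t-\tau)}$.
\item Two such solutions, driven by $U^1$ and $U^2$, satisfy
\begin{equation}\label{Eq:Difference}
\Vert(\om^1-\om^2)(t)\Vert\leq Ce^{-\gamma(t-t_0)}\Vert(\om^1-\om^2)(t_0)\Vert+C\int_{t_0}^te^{-\gamma(t-\tau)}|U^1-U^2|\,d\tau.
\end{equation}
\item If $U$ is $\mathscr C^1$ with $|U'|\leq L$ then, for $t\geq t_0+1$,
\begin{equation}\label{Eq:Tracking}
\Vert\om(t)-\om_{U(t)}\Vert+\Vert\partial_t\om(t)\Vert\leq Ce^{-\gamma(t-t_0)}+C\int_{t_0}^te^{-\gamma(t-\tau)}|U'|\,d\tau.
\end{equation}
\end{enumerate}
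\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Memory}]
By \eqref{Eq:Projective} and \eqref{Eq:Harnack}, $\om$ is bounded, and so is $\mathcal T(t,\tau)$ for $t-\tau\leq1$. For later times, differentiating \eqref{Eq:Projective} gives
\[
\mathcal T(t,\tau)\xi=\om(t)\Big(r(t)-\int\vp\,\om(t)r(t)\Big),\qquad r(t):=\frac{G(t,\tau)\xi}{G(t,\tau)\om(\tau)}.
\]
By \eqref{Eq:Kernel}, $|r(\tau+1)|\leq C\Vert\xi\Vert$. Let $r_-$ and $r_+$ be the infimum and supremum of $r(t)$, and let $w:=G(t,\tau)\om(\tau)$. Applying \eqref{Eq:Kernel} to $w$, $(r(t)-r_-)w$ and $(r_+-r(t))w$, we find
\begin{align*}
r(t+1)-r_-&\geq\frac{c_1}{c_2}\int\vp\,\om(t)(r(t)-r_-),\\
r_+-r(t+1)&\geq\frac{c_1}{c_2}\int\vp\,\om(t)(r_+-r(t)).
\end{align*}
The oscillation of $r$, which is non-increasing in time, thus shrinks by the factor $1-c_1/c_2$ in each unit of time. This proves the first point.

For the second point, interpolate linearly between the two initial data and between $U^1$ and $U^2$, and integrate \eqref{Eq:Duhamel} with respect to the interpolation parameter.

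For the third point, apply \eqref{Eq:Difference} with $U^2\equiv U(t)$ and $\om^2\equiv\om_{U(t)}$. The bound $|U(\tau)-U(t)|\leq\int_\tau^t|U'|$ and Fubini's theorem give the estimate of $\om-\om_U$. Finally, $\Vert\partial_t\om(t_0+1)\Vert\leq C$ by parabolic Schauder estimates, and from that time on $\partial_t\om$ is a variation with $\dot U=U'$. So \eqref{Eq:Duhamel} gives the estimate of $\partial_t\om$.
\end{proof}

In what follows, $L$ is always chosen to bound $U$ and $|U'|$ along the solutions under consideration.

\subsection{Outbreaks}
\begin{lemma}\label{Le:Outbreak}
Let $\e=0$ and $y>s$. Up to a translation in time, \eqref{Eq:Shadow} has exactly one positive solution on $\R$ with $U(-\infty)=y$. Along it, $U$ decreases to a limit $H(y)\in(0,s)$, $\om$ tends to $\om_{H(y)}$ as $t\to+\infty$, and $\rho\leq Ce^{-c|t|}$.
\end{lemma}
We call this solution the outbreak issued from $y$. It does not depend on $K$.

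\begin{proof}[Proof of Lemma \ref{Le:Outbreak}]
Consider continuous functions $U$ on $(-\infty,0]$ with $\sup|U-y|\leq\eta$. Letting $t_0\to-\infty$ in \eqref{Eq:Difference}, we see that \eqref{Eq:Profile} has exactly one solution $\om[U]$ on $(-\infty,0]$ with values in $\mathcal S$, and that it is Lipschitz in $U$ for the supremum norms. By \eqref{Eq:Frozen}, $J[U]-\nu\geq c$ if $\eta$ is small. A solution with $\rho(0)=\delta$ and $U(-\infty)=y$ is a fixed point of
\[
U\mapsto y-\delta\int_{-\infty}^tJ[U](\tau)\exp\Big(-\int_\tau^0(J[U]-\nu)\Big)d\tau.
\]
For small $\delta$, this map preserves the set considered and has Lipschitz constant $O(\delta)$. This gives existence. Any positive solution with $U(-\infty)=y$ has $J-\nu\to E(y)-m>0$, and hence $\rho\to0$, as $t\to-\infty$. For all small $\delta$ it is therefore a translate of the fixed point, which gives uniqueness.

Since $(U+\rho)'=-\nu\rho$, the function $\rho$ is integrable on $\R$. As $(\log U)'=-j(\om)\rho$, the function $U$ decreases to a limit $H(y)>0$, and $\om\to\om_{H(y)}$ by \eqref{Eq:Difference}. The function $W:=\int\chi_sv$ is comparable to $\rho$ by \eqref{Eq:Harnack}, and it satisfies
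\begin{equation}\label{Eq:W}
W'=(U-s)\int\vp\chi_sv.
\end{equation}
If $H(y)\geq s$, then $W$ would be increasing, and so not integrable. Hence $H(y)<s$. Finally, $\rho'/\rho\to E(H(y))-m<0$ as $t\to+\infty$.
\end{proof}

The next lemma is the only place where the sign of $g'(s)$ is used.

\begin{lemma}\label{Le:Small}
As $y\downarrow s$ we have $H(y)\to s$ and, for $y$ close enough to $s$,
\[
I(y):=\int_{H(y)}^y\frac{E(U)-m}U\,dU<0.
\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Small}]
Let $\eta:=y-s\leq1$. By \eqref{Eq:Harnack}, the quantities $\rho$, $W$, $\int\vp\chi_sv$ and $\int\vp^2v=-U'/U$ are comparable, uniformly in $\eta$. With $U$ as the variable, \eqref{Eq:W} reads
\[
\frac{dW}{dU}=-k(U)\frac{U-s}U,\qquad c\leq k\leq C,
\]
and $W$ vanishes at $U=y$ and at $U=H(y)$. Integrating from $y$ to $s$ gives $W\leq C\eta^2$ everywhere, and $W\geq c\eta^2$ for $U\in[s,s+\eta/2]$. Integrating from $s$ to $H(y)$ then gives $s-H(y)\leq C\eta$. Consequently,
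\[
|U'|\leq C\eta^2,\qquad\int_\R\rho\,dt\leq C\eta,\qquad\int_\R\rho^2\,dt\geq c\eta^3.
\]
Set $A(t):=\int\chi_{U(t)}v$, which is also comparable to $\rho$. By \eqref{Eq:Tracking} with $t_0\to-\infty$, we have $v=A\chi_U+O(\eta^2\rho)$. Since $\int\chi_U\partial_U\chi_U=0$, it follows that
\[
\int\vp^2v=g(U)A+O(\eta^2\rho),\qquad A'=(E(U)-m)A+O(\eta^4\rho).
\]
Using $|E(U)-m|\leq C\eta$ and integrating by parts, we obtain
\begin{align*}
I(y)=\int_\R(E(U)-m)\Big(\int\vp^2v\Big)dt&=\int_\R g(U)A'\,dt+O(\eta^4)\\
&=\int_\R g'(U)|U'|A\,dt+O(\eta^4).
\end{align*}
For small $\eta$ we have $g'(U)\leq-c$ and $|U'|A\geq c\rho^2$. Thus $I(y)\leq-c\eta^3+C\eta^4<0$.
\end{proof}

\subsection{The return map and the proof of Theorem \ref{Th:Cycle}}
For $K>s$, set
\[
\Phi(U):=\int_s^U\frac{E(r)-m}{f(r)}\,dr\qquad(0<U<K).
\]
We have $\Phi'<0$ on $(0,s)$ and $\Phi'>0$ on $(s,K)$, and $\Phi$ maps $(s,K)$ onto $(0,\infty)$. Define $P:(0,\infty)\to(0,\infty)$ by
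\[
P(\Phi(y)):=\Phi(H(y))\qquad(s<y<K).
\]
Given $\zeta>0$ and $\om_0\in\mathcal S$, start \eqref{Eq:Urho}--\eqref{Eq:Profile} at a time $t_0$ from $(U,\rho,\om)=(s,e^{-\zeta/\e},\om_0)$. Let $t_1<t_2$ be the first two times at which $\rho=\e^3$, and let $t_3$ be the first time after $t_2$ at which $U=s$. Set
\[
\mathcal P_\e(\zeta,\om_0):=(-\e\log\rho(t_3),\,\om(t_3)).
\]

\begin{proposition}\label{Pr:Return}
The function $P$ is of class $\mathscr C^1$. Let $\mathcal J\subset(0,\infty)$ be a compact interval. For small $\e>0$, the map $\mathcal P_\e$ is defined and $\mathscr C^1$ near each point of $\mathcal J\times\mathcal S$, and $U'(t_3)>0$. As $\e\to0$, uniformly on $\mathcal J\times\mathcal S$,
\[
\mathcal P_\e(\zeta,\om_0)\to(P(\zeta),\om_s),\qquad D\mathcal P_\e(\zeta,\om_0)\to\begin{pmatrix}P'(\zeta)&0\\0&0\end{pmatrix}
\]
in $\R\times X$ and in the operator norm of $\R\times X_0$, respectively.
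\end{proposition}

We postpone the proof to Section \ref{Se:Return} and derive the theorem first.

\begin{proof}[Proof of Theorem \ref{Th:Cycle}]
Since $K$ is arbitrary in Proposition \ref{Pr:Return}, the function $H$ is $\mathscr C^1$ on $(s,\infty)$.

\emph{Step 1: choice of $K$.} By Lemma \ref{Le:Small}, there is a maximal interval $(s,y^*)$ on which $I<0$. For $K>y$ let
\[
F(y,K):=\Phi(y)-\Phi(H(y))=\int_{H(y)}^y\frac{E(U)-m}{U(1-U/K)}\,dU.
\]
Fix $y\in(s,y^*)$. Then $F\to+\infty$ as $K\downarrow y$, and $F\to I(y)<0$ as $K\to\infty$. At a zero of $F$,
\[
\partial_KF=-\int_{H(y)}^y\frac{E(U)-m}{f(U)}\left(\frac U{K(K-U)}-\frac s{K(K-s)}\right)dU<0,
\]
because both factors have the sign of $U-s$. So $F(y,\cdot)$ has a unique zero $K(y)$, which is a $\mathscr C^1$ function of $y$. For $K=K(y)$, the point $\Phi(y)$ is fixed by $P$, with multiplier
\[
\Gamma(y):=P'(\Phi(y))=\frac{\Phi'(H(y))H'(y)}{\Phi'(y)},\qquad\text{and}\qquad\partial_yF=\Phi'(y)(1-\Gamma(y)).
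\]
Thus $\Gamma>0$ where $H'<0$, and $\Gamma<1$ where $K'>0$.

The first case occurs somewhere in $(s,y^*)$, because $H(s^+)=s>H(y)$. The second occurs as well. Otherwise $K(\cdot)$ is non-increasing and, since $K(y)>y$, we get $y^*<\infty$ and $I(y^*)=0$. For a large fixed $\overline K$ we then have $F(y,\overline K)<0$ as $y\uparrow y^*$, so $F(y^*,\overline K)\leq0$. But $E(U)-m$ has the sign of $U-s$, so that $F(y^*,\overline K)>I(y^*)/(1-s/\overline K)=0$, a contradiction.

As $\Gamma$ is continuous, there is $y\in(s,y^*)$ with $0<\Gamma(y)<1$. We fix $K:=K(y)$.

\emph{Step 2: a cycle of the shadow system.} Choose a small compact interval $\mathcal J$ centred at $\Phi(y)$ on which $|P'|<1$. Then $P$ maps $\mathcal J$ into its interior. By Proposition \ref{Pr:Return} and \eqref{Eq:Harnack}, for all small $\e$ the map $\mathcal P_\e$ sends the closed convex set $\mathcal J\times\mathcal S$ into itself, and $\sup\Vert D\mathcal P_\e\Vert<1$ there. Its fixed point yields a periodic solution of \eqref{Eq:Shadow}, which crosses $\{U=s\}$ transversally at a point $(s,v_*)$ and returns there after a time $T$. Since $v\mapsto(-\e\log\rho,\om)$ is a local diffeomorphism, the derivative of the return map in the variable $v\in X$ has spectral radius less than one. We now fix $\e$.

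\emph{Step 3: finite diffusivity.} Let $B:=\Delta+\lambda_1$, and let $\Pi u:=\vp\int\vp u$. On $X$ we have
\begin{equation}\label{Eq:Semigroup}
\Vert e^{\mu tB}-\Pi\Vert\leq Ce^{-\gamma\mu t},\qquad\Vert(\mu B)^ke^{\mu tB}\Vert\leq C_kt^{-k}\quad(k\geq0),
\end{equation}
with constants independent of $\mu$. The first equation of \eqref{Eq:LVe} reads
\[
u(t)=e^{\mu tB}u(0)+\int_0^te^{\mu(t-\tau)B}\big[u(\e-\e\kappa u-v)\big](\tau)\,d\tau.
\]
Replacing $e^{\mu tB}$ by $\Pi$ and $\beta$ by $0$ gives exactly \eqref{Eq:Shadow}. Take initial data in a small ball of $X^2$ around $(s\vp,v_*)$. By Gr\"onwall's lemma, the solutions of the two problems exist on $[0,2T]$ and differ by at most $C(e^{-\gamma\mu t}+\mu^{-1}+\beta)$. So do their derivatives with respect to the initial data.

We also need convergence of the time derivatives. The H\"older estimates for analytic semigroups \cite[Sections 4.2--4.3]{Lunardi} involve only the constants $C_k$ in \eqref{Eq:Semigroup}. Since the reaction terms are bounded, they show that the solutions are bounded in $\mathscr C^{1/2}([T/4,2T];X^2)$, and then in $\mathscr C^{1+1/2}([T/2,2T];X^2)$, uniformly in $\mu$. By interpolation, the time derivatives converge uniformly on $[T/2,2T]$.

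Hence, as $\mu\to\infty$ and $\beta\to0$, the return map of \eqref{Eq:LVe} to the hyperplane $\{\int\vp u=s\}$, with return time close to $T$, converges in $\mathscr C^1$ near $(s\vp,v_*)$. The limit sends $(u,v)$ to $s\vp$ and the image of $v$ under the return map of Step 2. For an equivalent norm, it is a strict contraction of a small ball centred at its fixed point $(s\vp,v_*)$. For $\mu$ large and $\beta$ small, the return map of \eqref{Eq:LVe} is then a strict contraction of the same ball.

Its fixed point is the limit of the iterates of $(s\vp,v_*)$, so it is non-negative, and both of its components are non-zero. The corresponding periodic solution is positive by the strong maximum principle, and non-stationary by transversality. It is therefore a stable cycle. Finally, the return map depends continuously in $\mathscr C^1$ on the coefficients; for $\mu$ this follows from $\Vert e^{\mu'tB}-e^{\mu tB}\Vert\leq C_1|\log(\mu'/\mu)|$. So the stable cycle persists on an open set of coefficients.
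\end{proof}

\subsection{Proof of Proposition \ref{Pr:Return}}\label{Se:Return}
We argue along an arbitrary sequence $\e\to0$, with data $\zeta_\e\to\zeta=\Phi(y)$, $y\in(s,K)$, and arbitrary $\om_{0,\e}\in\mathcal S$. We shall identify the limits of $\mathcal P_\e$ and $D\mathcal P_\e$ and see that they depend only on $\zeta$. We write $H:=H(y)$ and $\ell:=\log\rho$.

\paragraph{The first slow phase}
As long as $\rho\leq\e^3$, \eqref{Eq:Urho}, \eqref{Eq:Frozen} and \eqref{Eq:Tracking} give
\[
U'=\e f(U)+O(\e^3),\qquad\ell'=E(U)-m+O(\e+e^{-\gamma(t-t_0)}).
\]
Hence $\e\ell=\Phi(U)-\zeta+o(1)$ over times of order $1/\e$. Since $\e\log\e^3\to0$, the time $t_1$ exists, $\e(t_1-t_0)\to\int_s^y1/f$, and
\begin{equation}\label{Eq:t1}
U(t_1)\to y,\qquad\om(t_1)\to\om_y,\qquad\Vert\partial_t\om(t_1)\Vert=O(\e).
\end{equation}

\paragraph{The outbreak}
By \eqref{Eq:Difference} and \eqref{Eq:t1}, there are $\eta,c>0$ such that $\ell'\geq c$ after $t_1$ for as long as $|U-y|\leq\eta$. Fix $\delta>0$ small, depending only on $y$. While $|U-y|\leq\eta$ and $\rho\leq\delta$, the elapsed time is $O(|\log\e|)$ and
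\[
|U(t)-U(t_1)|\leq C\e|\log\e|+C\rho(t)<\eta/2.
\]
So $\rho$ reaches $\delta$ before $|U-y|$ reaches $\eta$. We take this instant as the origin of time. Then $t_1\to-\infty$, and $\rho\leq\delta e^{ct}$ on $[t_1,0]$.

The functions $U$ and $\ell$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly on $\R$, and so does $\om$, by \eqref{Eq:Difference}. The limit solves the system with $\e=0$ and has $U(-\infty)=y$. It is thus the outbreak issued from $y$, translated so that $\rho$ first reaches $\delta$ at time $0$.

At a large fixed time, $(U,\rho,\om)$ is therefore as close to $(H,0,\om_H)$ as we wish. From that time on, the continuation argument above applies again, now with $\ell'\leq-c$, until $\rho=\e^3$. Thus $t_2$ exists, $t_2\to+\infty$, and
\begin{equation}\label{Eq:Fast}
t_2-t_1=O(|\log\e|),\qquad\rho\leq Ce^{-c|t|}\ \text{ on }[t_1,t_2].
\end{equation}
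Together with \eqref{Eq:Urho} and \eqref{Eq:Tracking}, this gives
\begin{equation}\label{Eq:t2}
U(t_2)\to H,\qquad\om(t_2)\to\om_H,\qquad\Vert\partial_t\om(t_2)\Vert\to0.
\end{equation}

\paragraph{The second slow phase}
After $t_2$, and as long as $\rho\leq\e^3$, we have $U'=\e f(U)+O(\e^3)$ and, by \eqref{Eq:Tracking}, $\ell'=E(U)-m+o(1)$ uniformly. So $\rho$ decreases until $U=(H+s)/2$. From there up to $U=s$, the quantity $\e\ell=\Phi(U)-\Phi(H)+o(1)$ stays below a negative constant. Hence $t_3$ exists, $\rho\leq\e^3$ on $[t_2,t_3]$, $\e(t_3-t_2)\to\int_H^s1/f$, and
\[
\mathcal P_\e(\zeta_\e,\om_{0,\e})\to(\Phi(H),\om_s),\qquad\Vert\partial_t\om(t_3)\Vert=O(\e).
\]
The crossings at $t_1$, $t_2$ and $t_3$ are transversal, so $\mathcal P_\e$ is $\mathscr C^1$ near the data.

\paragraph{Two estimates on variations}
Let $Z:=(U,\ell,\om)$. A variation $\dot Z=(\dot U,\dot\ell,\dot\om)$ solves \eqref{Eq:Duhamel} and
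\begin{equation}\label{Eq:Variation}
\dot U'=\e f'(U)\dot U-\rho(\dot J+J\dot\ell),\qquad\dot\ell'=\dot J,\qquad\dot J:=j(\om)\dot U+Uj(\dot\om).
\end{equation}

\begin{lemma}\label{Le:Variation}
\begin{enumerate}
\item Let $[t_a,t_b]$ be $[t_0,t_1]$ or $[t_2,t_3]$. If $\dot U(t_a)=0$, $\e\dot\ell(t_a)=O(1)$ and $\e\Vert\dot\om(t_a)\Vert=o(1)$, then
\[
|\dot U(t_b)|+\Vert\dot\om(t_b)\Vert=O(\e),\qquad\e\dot\ell(t_b)=\e\dot\ell(t_a)+o(1).
\]
\item Suppose that $\dot\ell(0)=0$, and set $\mathcal B:=|\dot U(t_1)|+\Vert\dot\om(t_1)\Vert$. Then
\[
|\dot U|+\Vert\dot\om\Vert+\frac{|\dot\ell|}{1+|t|}\leq C\mathcal B\quad\text{on }[t_1,t_2].
\]
Moreover, there is a number $h(y)$, independent of the sequence of data, such that $\dot U(t_2)\to h(y)\dot y$ whenever $\mathcal B=O(1)$ and $\dot U(t_1)\to\dot y$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Variation}]
For the first point, let $\mathcal N(t):=\sup_{[t_a,t]}|\dot U|$. By \eqref{Eq:Duhamel},
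\[
\Vert\dot\om\Vert+|\dot J|\leq C\mathcal N+Ce^{-\gamma(t-t_a)}\Vert\dot\om(t_a)\Vert.
\]
As $t_b-t_a$ is of order $1/\e$, this implies $\e|\dot\ell-\dot\ell(t_a)|\leq C\mathcal N+o(1)$. Since $\rho\leq\e^3$, we obtain $|\dot U'|\leq C\e\mathcal N+C\e^2$. Gr\"onwall's lemma gives $\mathcal N(t_b)=O(\e)$, and the claim follows.

For the second point, let $\mathcal N(t):=\sup_{[t_1,t]}|\dot U|$, so that $\Vert\dot\om\Vert+|\dot J|\leq C(\mathcal B+\mathcal N)$. On $[t_1,0]$ we have $|\dot\ell|\leq C|t|(\mathcal B+\mathcal N(0))$ and $\rho\leq\delta e^{ct}$. Hence
\begin{equation}\label{Eq:Absorb}
\mathcal N(0)\leq|\dot U(t_1)|+C(\e|\log\e|+\delta)(\mathcal B+\mathcal N(0)),
\end{equation}
with $C$ independent of $\delta$. As $\delta$ is small, $\mathcal N(0)\leq C\mathcal B$. On $[0,t_2]$ we have
\[
|\dot U'|\leq C\big(\e+(1+t)\rho\big)(\mathcal B+\mathcal N),
\]
and the first factor has a bounded integral by \eqref{Eq:Fast}. Gr\"onwall's lemma gives the stated bound.

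Now assume that $\mathcal B=O(1)$ and $\dot U(t_1)\to\dot y$. Then
\begin{equation}\label{Eq:Dominated}
|\dot U'|\leq C\e+C(1+|t|)e^{-c|t|}\quad\text{on }[t_1,t_2].
\end{equation}
Along a subsequence, $\dot U$ and $\dot\ell$ converge locally uniformly. So does $\dot\om$, by dominated convergence in \eqref{Eq:Duhamel}. The limit $\dot Z_*$ is a variation along the outbreak such that $\dot U_*$ and $\dot\om_*$ are bounded and $\dot\ell_*(0)=0$. By \eqref{Eq:Fast} and \eqref{Eq:Dominated}, $\dot U_*(-\infty)=\dot y$ and $\dot U(t_2)\to\dot U_*(+\infty)$.

These conditions determine $\dot Z_*$. Indeed, suppose that $\dot y=0$. Formula \eqref{Eq:Duhamel} with $t_0\to-\infty$ has no initial term, so the argument leading to \eqref{Eq:Absorb} gives $\sup_{t\leq0}|\dot U_*|\leq C\delta\sup_{t\leq0}|\dot U_*|$. Thus $\dot Z_*$ vanishes for $t\leq0$, and hence everywhere. It follows that $\dot U_*(+\infty)$ is a linear function of $\dot y$ that depends only on $y$.
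\end{proof}

\paragraph{The derivative of the return map}
The time derivative $Z'$ is a variation for $t\geq t_0+1$. The vector $D\mathcal P_\e(\dot\zeta,\dot\om_0)$ is obtained as follows: take the variation with $\dot Z(t_0)=(0,-\dot\zeta/\e,\dot\om_0)$, subtract the multiple of $Z'$ that cancels $\dot U(t_3)$, and read off $(-\e\dot\ell,\dot\om)$ at $t_3$. We perform this subtraction in three stages. Let $|\dot\zeta|+\Vert\dot\om_0\Vert\leq1$. These directions may depend on $\e$; we may assume that $\dot\zeta$ converges, and we keep the same name for its limit.

By the first part of Lemma \ref{Le:Variation},
\[
|\dot U(t_1)|+\Vert\dot\om(t_1)\Vert=O(\e),\qquad\e\dot\ell(t_1)\to-\dot\zeta.
\]
Let $\dot Z^1:=\dot Z-\vartheta_1Z'$, with $\vartheta_1$ chosen so that $\dot\ell^1(0)=0$; this is possible since $\ell'(0)\geq c$. By \eqref{Eq:t1}, this variation has $\mathcal B\leq C\e(1+|\vartheta_1|)$. The second part of the lemma, at time $t_1$, gives
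\[
|\e\dot\ell(t_1)-\e\vartheta_1\ell'(t_1)|\leq C\e|\log\e|\,(\e+\e|\vartheta_1|).
\]
Since $\ell'(t_1)\to E(y)-m>0$, we deduce that $\e\vartheta_1\to-\dot\zeta/(E(y)-m)$. Therefore $\mathcal B=O(1)$ and $\dot U^1(t_1)\to\dot\zeta/\Phi'(y)$. By the same lemma,
\[
\dot U^1(t_2)\to\frac{h(y)\dot\zeta}{\Phi'(y)},\qquad\dot\om^1(t_2)=O(1),\qquad\dot\ell^1(t_2)=O(|\log\e|).
\]

Next let $\dot Z^2:=\dot Z^1-\vartheta_2Z'$ with $\vartheta_2:=\dot U^1(t_2)/U'(t_2)$. We have $U'(t_2)\sim\e f(H)$ and $\ell'(t_2)\to E(H)-m$. Together with \eqref{Eq:t2}, this yields
\[
\dot U^2(t_2)=0,\qquad\e\Vert\dot\om^2(t_2)\Vert\to0,\qquad-\e\dot\ell^2(t_2)\to\pi(\zeta)\dot\zeta,
\]
where $\pi(\zeta):=\Phi'(H)h(y)/\Phi'(y)$. The first part of the lemma now gives $|\dot U^2(t_3)|+\Vert\dot\om^2(t_3)\Vert=O(\e)$ and $-\e\dot\ell^2(t_3)\to\pi(\zeta)\dot\zeta$.

The last multiple of $Z'$ to be subtracted is $\dot U^2(t_3)/U'(t_3)=O(1)$. It changes $(-\e\dot\ell,\dot\om)(t_3)$ by $O(\e)$. As the directions were arbitrary, we have proved that
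\[
D\mathcal P_\e(\zeta_\e,\om_{0,\e})\to\begin{pmatrix}\pi(\zeta)&0\\0&0\end{pmatrix}\quad\text{in operator norm}.
\]

These limits hold along all sequences $\e\to0$, $\zeta_\e\to\zeta$, $\om_{0,\e}\in\mathcal S$. Consequently $\mathcal P_\e$ is defined on $\mathcal J\times\mathcal S$ for small $\e$, the limits $P$ and $\pi$ are continuous, and the convergence is uniform on $\mathcal J\times\mathcal S$. Integrating with respect to $\zeta$ at fixed $\om_0$ shows that $P$ is $\mathscr C^1$ with $P'=\pi$. This completes the proof of Proposition \ref{Pr:Return}.\qed

\end{document}
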